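\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{exmp}{Example}
\newenvironment{num}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
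\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\ri}{ri}

\begin{document}
\title[Faces of the closed imaginary cone]{Faces of the closed imaginary cone and closed Tits cone of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dyer, the faces of the imaginary cone and of the Tits cone of a finite rank Coxeter group are indexed by its special facial subgroups. This paper extends that theorem, under the same hypotheses, to the closures of the two cones. Each face of either closure is, in a unique way, the direct sum of a face attached to a special facial subgroup and a totally isotropic simplicial cone. The rays of these simplicial cones correspond, finite-to-one, to the minimal non-affine infinite reduced words. The exposed faces of the closed imaginary cone are determined when the simple roots are linearly independent. Examples show that extreme rays need not be exposed, that the roots of a dominance chain need not converge in direction, and that an isotropic ray of the closed imaginary cone of an irreducible root system need not be a limit of root rays.
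\end{abstract}
\maketitle

\section*{}
A root system of a finite rank Coxeter group $W$ determines two $W$-invariant convex cones, the Tits cone $\cX$ and the imaginary cone $\cZ$. The latter originates in Kac--Moody theory \cite[Ch 5]{Kac} and was defined in general by H\'ee \cite{Hee}. The closures $\Xb$ and $\cY:=\overline{\cZ}$ are dual cones, and $\cY$ is spanned by the limit roots of \cite{HLR}. One of the main theorems of Dyer's memoir \cite[Theorem 10.3]{D} identifies the face lattices of $\cZ$ and $\cX$ with the lattice $\cW$ of special facial subgroups of $W$ and its opposite. This accounts for only countably many faces of the closures, whereas $\cY$ may have uncountably many extreme rays already in rank three. The facial structure of $\cY$ is the subject of several open questions in \cite[9.6--9.7]{D}.

This paper determines all faces of $\cY$ and $\Xb$, for every root system to which Dyer's theorem applies. Let $\cE$ be the set of normalized generators of those extreme rays of $\cY$ which are not contained in $\cZ$. The main result (Theorem \ref{4.1}) is that the faces of $\cY$ and of $\Xb$ are, respectively, the direct sums
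\[
\cY_U\oplus\Rp A\quad(A\seq\cY_U^{\perp}),\qquad\qquad
(\Xb\cap\cY_U^{\perp})\oplus\Rp(-A)\quad(A\seq\cY_U).
\]
Here $U\in\cW$, $\cY_U$ is the closed imaginary cone of $U$, and $A$ is a set of pairwise orthogonal elements of $\cE$. Such a set is always linearly independent, and the face determines $(U,A)$. Dyer's lattices, which are used in the proof, form the part $A=\emptyset$. A second result (Theorem \ref{5.1}) maps $\cE$ onto the set of minimal non-affine inversion sets of infinite reduced words, with finite fibers, and expresses all the conditions above in terms of these inversion sets. The size of a fiber is at most the largest dimension of a totally isotropic subspace of the span of the roots. Theorem \ref{6.1} shows that this bound is sharp and that fibers of every finite size occur.

The closest earlier results are the following. Mokler \cite{Mok} extended the description of the faces of the non-closed cone $\cZ$ to non-symmetric linear Coxeter systems. For generic universal root systems, \cite[Theorem 9.9]{D} matches the maximal totally isotropic faces of $\cY$ with the infinite reduced words, without describing their subfaces. Extreme points of $\cY$ and the weakly hyperbolic case are studied in \cite{DHR}, and isotropic points of $\cZ$ in \cite{FRX}. Recently Fu, Gu, Lyu, Reeves, Xu and Zhao \cite{FGL}, working with linearly independent simple roots, studied the limit obtained by repeatedly lowering a point of $\cY$ by simple reflections. They show that it vanishes for isotropic points under a connectedness hypothesis, and that accumulation points of interlaced dominance chains have the same signs on all roots. Proposition \ref{2.2}, the sign comparison in Lemma \ref{5.2} and the first assertion of Corollary \ref{5.5} should be regarded as variants of their results. They also relate the products $\ip{x,\bt}|\bt|$ along dominance chains, where $|\bt|$ is the height of the root $\bt$, to extreme points, and obtain conditional criteria for uniqueness of limits. The main new ingredient here is an unconditional lower bound for the upper limit of such products (Theorem \ref{3.1} and Corollary \ref{3.4}). It yields limits of reflections which split off each element of $\cE$ as a direct summand of a face.

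The results settle several questions. Parts (a) and (e) of \cite[Question 9.6]{D}, and \cite[Question 9.7]{D}, have affirmative answers for linearly independent simple roots (\ref{5.5}), but (a) fails in general (\ref{6.3}). Part (d), on exposedness of extreme rays, has a negative answer (\ref{6.1}). So does the question of Hohlweg and Ripoll in part (b) (\ref{6.2}). Theorem \ref{6.1} also shows that normalized roots need not converge along a dominance chain, as asked in \cite[\S7.7]{DHR}, or along a connected infinite reduced word, as conjectured in \cite{HL}. A resolution of the question on dominance chains is announced in the introduction of \cite{FGL}, where the answer is not stated. We do not treat Question 9.6(c) or the second half of Question 9.6(b), and we give no rule for computing the size of a fiber from the corresponding word.

The statements were suggested by an analogy with measured foliations on surfaces, in which a fiber plays the role of the set of ergodic transverse measures; compare Katok's bound \cite{Kat} and Keane's examples \cite{Kea}. No results of that theory are used.

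The paper is arranged as follows. Section \ref{s1} lists the facts taken from the literature and some simple consequences. Section \ref{s2} studies vectors whose orbits accumulate at zero, and Section \ref{s3} proves the lower bound for them. Section \ref{s4} determines the two face lattices. Section \ref{s5} relates $\cE$ to infinite reduced words and describes the exposed faces. Section \ref{s6} contains the examples.

\section{Recollections on root systems and their cones}\label{s1}

\subsection{}\label{1.1}
The setting is that of \cite[1.3, 4.1]{D}. Thus $V$ is a finite dimensional real vector space with a non-singular symmetric bilinear form $\ip{-,-}$, and $\Pi\neq\emptyset$ is a finite, positively independent subset of $V$. One has $\ip{\al,\al}=1$ for $\al\in\Pi$, and the product of two distinct elements of $\Pi$ is either at most $-1$ or equal to $-\cos(\pi/m)$ for an integer $m\geq 2$. The set $\Pi$ need not be linearly independent or span $V$. The reflections $s_\al\colon v\mapsto v-2\ip{v,\al}\al$, for $\al\in\Pi$, form the set $S$ of Coxeter generators of $W$. Put $\Phi=W\Pi$, $\Phi_+=\Phi\cap\Rp\Pi$ and
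\begin{gather*}
\cC=\{v\in V\mid\ip{v,\Pi}\seq\Rp\},\qquad \cX=W\cC,\\
\cK=\Rp\Pi\cap-\cC,\qquad \cZ=W\cK,\qquad \cY=\overline{\cZ}.
\end{gather*}
These five sets are convex cones. A finitely generated reflection subgroup $U$ has a root system $\Phi_U$, with simple roots $\Pi_U\seq\Phi_+$, which satisfies the same assumptions. Its cones are written $\cX_U$, $\cZ_U$, $\cY_U$ and so on, and the subscript $W_I$ is shortened to $I$ for $I\seq S$.

Fix $\rho$ in the interior of $\cC$, and call the linear function $|v|:=\ip{\rho,v}$ the \emph{height}. It is positive on $\Rp\Pi\sm\{0\}$, and subsets of $\Rp\Pi$ of bounded height are bounded. Write $\wh v=v/|v|$. A \emph{limit root} is a limit of $\wh\g_n$ for a sequence of distinct positive roots $\g_n$. For $v\in V$, put
\[ N(v):=\{\bt\in\Phi_+\mid\ip{v,\bt}>0\}. \]
For $w\in W$, the sets $N(wv)$ and $wN(v)$ differ by finitely many roots. ``Almost all'' means ``all but finitely many''.

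A \emph{face} of a convex cone is a non-empty extreme subcone. Each point of the cone lies in the relative interior $\ri F$ of exactly one face $F$. A sum of cones is \emph{direct} if the sum of their linear spans is direct, and its faces are then the sums of faces of the summands.

\subsection{}\label{1.2}
The following facts are contained in \cite[1.10, 1.13, 2.4, 3.1--3.5, 4.2--4.4, 5.1, 5.4, 5.9, 6.3]{D}.

\begin{prop}
\begin{num}
\item $\cY=\bigcap_{w\in W}w(\Rp\Pi)$, the cones $\cY$ and $\Xb$ are dual, and $\ip{z,z'}\leq0$ for $z,z'\in\cY$. In particular, $-\cY$ and $\cY^\perp$ lie in $\Xb$.
\item $v\in-\cX$ if and only if $N(v)$ is finite, and $\cZ=\cY\cap-\cX$.
\item Only finitely many positive roots have height below a given bound, and limit roots lie in $\cY$. For $f\in\cC$, the vectors $f-wf$ lie in $\Rp\Pi$, and only finitely many of them have height below a given bound.
\item The set $\ip{\Phi,\Phi}$ meets each bounded interval in a finite set.
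\item If $U$ is a finitely generated reflection subgroup, then $\cZ_U\seq\cZ$ and $w\cZ_U=\cZ_{wUw^{-1}}$. If $W_1,\ldots,W_r$ are the irreducible components of $W$, then $\cY=\sum_i\cY_{W_i}$ and $\cX=\bigcap_i\cX_{W_i}$.
\item The stabilizer $U$ of a point $f\in\cX$ is a parabolic subgroup, with $\Phi\cap f^\perp=\Phi_U$, $\cZ\cap f^\perp=\cZ_U$ and $\cY\cap f^\perp=\cY_U$.
\end{num}
\end{prop}

By (a), if two sums of elements of $\cY$ are orthogonal, then each term of one is orthogonal to each term of the other. This will be used without comment. By (d), we may fix $\epsilon>0$ and $\mu>1$ such that no product of two roots lies in $(0,\epsilon)$ or in $(1,\mu)$.

\subsection{}\label{1.3}
An irreducible root system is of one of three types \cite[4.5, 7.1]{D}. In \emph{finite} type, $\cY=0$ and $\cX=V$.

In \emph{affine} type, $\Pi$ is linearly independent and the form is positive semidefinite on $\R\Pi$. Its radical there is spanned by a strictly positive combination $\delta$ of $\Pi$. One has $\cY=\cZ=\Rp\delta$ and $\cX=\{v\mid\ip{v,\delta}>0\}\cup\Pi^\perp$. Each root is congruent modulo $\R\delta$ to roots of arbitrarily large height.

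In \emph{indefinite} type, some strictly positive combination $k$ of $\Pi$ satisfies $\ip{k,\al}<0$ for all $\al\in\Pi$. A non-zero vector of $\Rp\Pi$ is never orthogonal to $\Pi$, and its $W$-orbit spans $\R\Pi$. In particular, $\cY$ spans $\R\Pi$.

\subsection{}\label{1.4}
The stabilizers of points of $\cX$ are called \emph{facial} subgroups. If $\Pi$ is linearly independent, all parabolic subgroups are facial \cite[4.2]{D}. A parabolic subgroup is \emph{special} if it has no finite irreducible component. Let $\cW$ be the set of special facial subgroups, including the trivial one, and put $\cX(U):=\cX\cap\Pi_U^\perp$. The theorem to be extended is the following.

\begin{thm}[Dyer {\cite[10.3, 10.9]{D}}]
The map $U\mapsto\cZ_U$ is an isomorphism from $\cW$ onto the face lattice of $\cZ$, and $U\mapsto\cX(U)=\cX\cap\cZ_U^\perp$ is an anti-isomorphism from $\cW$ onto the face lattice of $\cX$. If $f\in\ri\cX(U)$, then $U$ is the product of the infinite components of the stabilizer of $f$.
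\end{thm}

Consequently $\cY\cap f^\perp=\cY_U$ for $f\in\ri\cX(U)$. Note also that $\cX(U)$ spans $\Pi_U^\perp$. Indeed, up to conjugacy $U$ is the stabilizer of a point of $\cC$, and all nearby points of $\Pi_U^\perp$ lie in $\cC$.

\subsection{}\label{1.5}
The first inequality below is used throughout the paper.

\begin{lem}
Let $z\in\cY$.
\begin{num}
\item $2\ip{z,\bt}\ip{f,\bt}\leq\ip{z,f}$ for $f\in\Xb$ and $\bt\in\Phi$. In particular, $2\ip{z,\bt}|\bt|\leq|z|$.
\item If $z'\in\cY\cap z^\perp$, then $\ip{z,\bt}\ip{z',\bt}\geq0$ for all $\bt\in\Phi$, and so $N(z+z')=N(z)\cup N(z')$.
\item For fixed $f\in\cX$, the non-zero numbers $\ip{f,\bt}$ with $\bt\in\Phi$ are bounded away from $0$.
\item If $U$ is parabolic and $z\in\cY_U$, then almost all of $N(z)$ lies in $\Phi_U$. If $U$ is standard, all of it does.
\item If $U$ is special parabolic and $z\perp\cY_U$, then $z\perp\Phi_U$.
\end{num}
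\end{lem}

\begin{proof}
Part (a) restates $\ip{s_\bt z,f}\geq0$, and (b) is the case $f=-z'$. For (c), assume $f\in\cC$. Each positive root arises from a simple root by simple reflections which raise the height, and each of these adds a vector $c\al$ with $\al\in\Pi$ and $c\geq2\epsilon$. This gives (c).

For (d), it suffices to treat $U=W_I$. Let $\bt\in\Phi_+\sm\Phi_I$. For $w\in W_I$ and $k\in\cK_I\seq\cK$, one has $\ip{wk,\bt}=\ip{k,w^{-1}\bt}\leq0$, as $w^{-1}\bt\in\Phi_+$. Now pass to the closure.

For (e), assume $U$ is irreducible. In indefinite type, $\cY_U$ spans $\R\Pi_U$. In affine type, each value of $\ip{z,-}$ on $\Phi_U$ is taken on roots of arbitrarily large height. By (a) no such value is positive, and since $\Phi_U=-\Phi_U$, all are zero.
\end{proof}

\subsection{}\label{1.6}
For $\bt,\g\in\Phi_+$, write $\bt\preceq\g$ if each $w\in W$ which makes $\g$ negative also makes $\bt$ negative. This \emph{dominance order} is a partial order in which $\bt$ and $\g$ are comparable if and only if $\ip{\bt,\g}\geq1$ (see \cite{BH} and \cite[9.15]{D}). Parts (a)--(b) below are known; compare \cite{Fu}.

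\begin{lem}
Let $\bt,\g\in\Phi_+$.
\begin{num}
\item If $1\leq t\leq-\ip{\bt,\g}$, then $\g+t\bt\in\cY$.
\item If $\bt\prec\g$ and $1\leq t\leq\ip{\bt,\g}$, then $\g-t\bt\in\cY$. In particular, $|\bt|<|\g|$.
\item If $\g_n$ are distinct positive roots with $\wh\g_n\to u$, and $\bt\in N(u)$, then $\bt\prec\g_n$ for almost all $n$.
\end{num}
\end{lem}

\begin{proof}
In (a), $\bt$ and $\g$ are the simple roots of a dihedral reflection subgroup $U$ \cite[1.7]{D}, and $\g+t\bt\in\cK_U\seq\cY$. In (b), choose $w$ making $\bt$ but not $\g$ negative, and apply (a) to $-w\bt$ and $w\g$. In (c), both $\ip{\bt,\g_n}$ and $|\g_n|$ tend to infinity, so the claim follows from (b).
\end{proof}

\section{Collapsible vectors}\label{s2}

\subsection{}\label{2.1}
Call $y\in\cY$ \emph{collapsible} if $0\in\overline{Wy}$. A collapsible vector is isotropic. If a sum of elements of $\cY$ is collapsible, then so is each term, by comparison of heights. The only collapsible element of $\cZ$ is $0$, since $|wk|\geq|k|$ for $k\in\cK$ by \ref{1.2}(c).

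Given a sequence $\al_1,\al_2,\ldots$ in $\Pi$, put $w_n=s_{\al_1}\cdots s_{\al_n}$ and $\bt_n=w_{n-1}\al_n$. The sequence is an \emph{infinite reduced word} if all $\bt_n$ are positive. Then $\bt_1,\ldots,\bt_n$ are distinct and are the positive roots made negative by $w_n^{-1}$. The set $\{\bt_n\mid n\geq1\}$ is the \emph{inversion set} of the word.

\subsection{}\label{2.2}
The procedure in the next proof is the numbers game \cite[\S4.3]{BB}. It was applied to $\cY$ in \cite[9.13--9.14]{D} and \cite[\S3]{FGL}. We need a version relative to a standard parabolic subgroup.

\begin{prop}
Let $z\in\cY$.
\begin{num}
\item For any $I\seq S$, one can write $z=z'+y$ where $z'\in\cY$, $N(z')\cap\Phi_I$ is finite, $y\in\cY_I$ is collapsible and $\ip{z',y}=0$.
\item If $z\neq0$ is collapsible, then $N(z)$ is the inversion set of an infinite reduced word for which $w_n^{-1}z\to0$ and $z=\sum_n2\ip{z,\bt_n}\al_n$.
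\end{num}
\end{prop}

\begin{proof}
In (a), we may assume that $N(z)\cap\Phi_I$ is infinite, since otherwise $y=0$ will do. Put $z_0=z$. Given $z_{n-1}\in W_Iz$, choose $\al_n\in\Pi_I$ maximizing $c_n:=2\ip{z_{n-1},\al_n}$. Then $c_n>0$, because $N(z_{n-1})$ meets $\Phi_I$. Put
\[ z_n:=s_{\al_n}z_{n-1}=w_n^{-1}z=z-\sum_{m\leq n}c_m\al_m. \]
From $N(z_n)=s_{\al_n}(N(z_{n-1})\sm\{\al_n\})$, induction gives $\bt_n\in N(z)$ and
\begin{equation}\label{eqN}
w_nN(z_n)=N(z)\sm\{\bt_1,\ldots,\bt_n\}.
\end{equation}
So the word is reduced, and $c_n=2\ip{z,\bt_n}$. Since $|z_n|\geq0$, the series $\sum c_n$ converges. Hence $z_n$ tends to some $z_\infty\in\cY$, and $\ip{z_\infty,\al}\leq0$ for $\al\in\Pi_I$ by the choice of $\al_n$.

We claim that each $\bt\in N(z)\cap\Phi_I$ is one of the $\bt_n$. Otherwise $w_n^{-1}\bt\in\Phi_I\cap\Phi_+$ for all $n$, and \ref{1.5}(a) gives $2\ip{z,\bt}|w_n^{-1}\bt|\leq|z_n|\leq|z|$. So $w_n^{-1}\bt$ equals a fixed root $\g\in\Phi_I\cap\Phi_+$ infinitely often. Then $\ip{z_\infty,\g}=\ip{z,\bt}>0$, a contradiction.

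Let $\Pi_J$ be the set of simple roots occurring infinitely often among the $\al_n$, and choose $p$ with $\al_n\in\Pi_J$ for $n>p$. As $c_n\to0$, one has $z_\infty\perp\Pi_J$. For $n\geq p$, the vectors $y_n:=z_n-z_\infty$ therefore lie in a single $W_J$-orbit. They belong to $\Rp\Pi_J$ and tend to $0$.

Next we show that $y_p\in\cY_J$. Let $x\in W_Jy_p$ and $n\geq p$. Write $x=s_{\g_l}\cdots s_{\g_1}y_n$ using a reduced expression with all $\g_i\in\Pi_J$. Then
\[ x=y_n-\sum_{i}2\ip{z_n,\g_i'}\g_i,\qquad \g'_i:=s_{\g_1}\cdots s_{\g_{i-1}}\g_i, \]
where the $\g_i'$ are distinct positive roots of $\Phi_J$. By \eqref{eqN} and the claim, the positive numbers among the $2\ip{z_n,\g_i'}$ have sum at most $\sum_{m>n}c_m$. Letting $n\to\infty$ shows that $x$ lies in the closed cone $\Rp\Pi_J$. So $y_p\in\cY_J\seq\cY_I$ by \ref{1.2}(a),(e). Now (a) holds with $z'=w_pz_\infty$ and $y=w_py_p$.

In (b), $z\notin\cZ$, so the construction applies with $I=S$. The vector $z'\in\cZ$ is collapsible and hence zero. So $z_\infty=0$, which proves (b).
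\end{proof}

\subsection{}\label{2.3}
Let $\cE$ be the set of vectors of height one which span extreme rays of $\cY$ and do not lie in $\cZ$. Call a subset of $\cE$ \emph{orthogonal} if its elements are pairwise orthogonal.

\begin{cor}
\begin{num}
\item Each $z\in\cY$ is a sum $k+y$ with $k\in\cZ$, $y$ collapsible and $\ip{k,y}=0$.
\item The elements of $\cE$ are collapsible. Each collapsible vector has the form $\sum_{e\in A}t_ee$ with $A\seq\cE$ finite and orthogonal and all $t_e>0$.
\end{num}
\end{cor}

\begin{proof}
Part (a) is \ref{2.2}(a) for $I=S$, and it implies the first assertion of (b). A collapsible vector, like any element of $\cY$, is a sum of generators of extreme rays. These are collapsible, so they are not in $\cZ$. They are pairwise orthogonal since their sum is isotropic.
\end{proof}

\subsection{}\label{2.4}
Each element of $\cE$ has a parabolic support.

\begin{lem}
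Let $e\in\cE$.
\begin{num}
\item For a parabolic subgroup $U$, the following are equivalent: $e\in\cY_U$; almost all of $N(e)$ lies in $\Phi_U$; $N(e)\cap\Phi_U$ is infinite.
\item There is a smallest parabolic subgroup $P(e)$ with these properties. It is irreducible of indefinite type and depends only on $N(e)$.
\item If $k\in\cZ$ and $k\perp e$, then $k\perp\Phi_{P(e)}$.
\end{num}
\end{lem}

\begin{proof}
In (a), the first condition implies the second by \ref{1.5}(d), and the second implies the third since $N(e)$ is infinite. Assume the third, and conjugate so that $U=W_I$. Then $y\neq0$ in the decomposition $e=z'+y$ of \ref{2.2}(a), so $e\in\Rp y\seq\cY_I$ by extremality.

The second condition is preserved by intersection of two parabolic subgroups, so a parabolic subgroup of least rank satisfying it is the smallest one. It is irreducible by the third condition, and indefinite since $e\notin\cZ$. For (c), apply \ref{1.2}(f) to $-k\in\cX$.
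\end{proof}

\section{Approximation of collapsible vectors by roots}\label{s3}

\subsection{}\label{3.1}
For collapsible vectors, the inequality \ref{1.5}(a) is sharp up to a uniform constant.

\begin{thm}
There is a constant $\kappa>0$, depending only on the root system, such that for all collapsible $x$ and all $f\in\cX$,
\[ \sup_{\bt\in\Phi}\ \ip{x,\bt}\ip{f,\bt}\ \geq\ \kappa\,\ip{x,f}. \]
\end{thm}

The proof is given in \ref{3.2}--\ref{3.3}.

\subsection{}\label{3.2}
The main step is an estimate along dominance chains.

\begin{lem}
Let $x\in\cY$, and let $f\in\cC$ be such that all non-zero values of $\ip{f,-}$ on $\Phi_+$ are at least $1$. Suppose that $M\geq0$ and that $\ip{x,\bt}\ip{f,\bt}\leq M$ for all $\bt\in N(x)$. Then every finite dominance chain $\Gamma\seq N(x)\sm f^\perp$ satisfies $\sum_{\g\in\Gamma}\ip{x,\g}\leq cM$, where $c$ depends only on $\epsilon$ and $\mu$.
\end{lem}

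\begin{proof}
Cut $\Gamma$ into consecutive blocks $\Gamma_0,\Gamma_1,\ldots$ with least elements $\eta_0,\eta_1,\ldots$ as follows. The root $\eta_0$ is the least element of $\Gamma$, and $\eta_{i+1}$ is the first element after $\eta_i$ whose product with $\eta_i$ exceeds $1$. By \ref{1.6}(b), $\eta_{i+1}-\mu\eta_i\in\cY$, so $\ip{f,\eta_i}\geq\mu^i$. Put $\theta=\min(1,2\epsilon/\mu)$. It suffices to prove that
\begin{equation}\label{eqblock}
\sum_{\g\in\Gamma_i}\ip{x,\g}\leq 4M\theta^{-1}\mu^{-i}.
\end{equation}
This is clear if $\Gamma_i=\{\eta_i\}$. Assume otherwise, and write $\bt=\eta_i$.

First we place $\Gamma_i$ in a string of roots. For $\g,\g'\in\Gamma_i$, the vectors $\g-\bt$ and $\g'-\bt$ lie in $\cY\cap\bt^\perp$. Their product is $\ip{\g,\g'}-1\geq0$, hence zero. So these differences span a totally isotropic subspace $L\seq\bt^\perp$. Let $\Lambda=\{\lambda\in L\mid\bt+\lambda\in\Phi\}$. It contains $0$, and the formula
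\[ -s_{\bt+\lambda}(\bt+\lambda')=\bt+2\lambda-\lambda' \]
shows that it is stable under negation and under translation by $2\Lambda$. So $\Lambda\supseteq2G$, where $G$ is the additive group generated by $\Lambda$. By \ref{1.2}(c), the height is then injective on $G$, with discrete image. Let $\delta\in\Lambda$ have least positive height. For $\lambda\in\Lambda$, some element of $\pm\lambda+2\Int\delta\seq\Lambda$ has height in $[0,|\delta|]$, and so equals $0$ or $\delta$. Hence $\Lambda=\Int\delta$. It follows that $\delta\in\cY$, that $\bt+\Int\delta\seq\Phi$ and that $\Gamma_i\seq\{\bt+j\delta\mid j\geq0\}$.

Next we show that $\sigma:=\ip{f,\delta}\geq\theta\mu^i$. As $\bt-j\delta$ is negative for large $j$ and $\ip{f,\bt}>0$, one has $\sigma>0$. The progression $\ip{f,\bt+j\delta}$, $j\in\Int$, has a term in $(0,\sigma]$, so $\sigma\geq1$. This settles the case $i=0$. If $i>0$, put $\bt'=\eta_{i-1}$. Then $\bt-\bt'\in\cY$ and
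\[ \ip{\bt-\bt',\,j\delta-\bt}=\ip{\bt,\bt'}-1-j\ip{\bt',\delta}. \]
Since $\ip{\bt,\bt'}>1$ and the heights of the roots $j\delta-\bt$ tend to infinity, \ref{1.5}(a) forces $\ip{\bt',\delta}>0$. The progression $\ip{\bt',\bt+j\delta}$ has a term in $(0,\ip{\bt',\delta}]$, so $\ip{\bt',\delta}\geq\epsilon$. By \ref{1.5}(a) again,
\[ \sigma\geq2\ip{\delta,\bt'}\ip{f,\bt'}\geq2\epsilon\mu^{i-1}\geq\theta\mu^i. \]

Finally, put $a=\ip{x,\bt}>0$ and $\tau=-\ip{x,\delta}\geq0$. The hypothesis, applied to $\bt+j\delta$, gives
\[ (a-j\tau)(j+1)\,\theta\mu^i\leq M\qquad\text{whenever $j\geq0$ and $a-j\tau>0$.} \]
Hence $\tau>0$. Take $j=\lfloor a/(2\tau)\rfloor$. Then $a-j\tau\geq a/2$ and $2(j+1)\geq\lceil a/\tau\rceil$, so $a\lceil a/\tau\rceil\leq4M\theta^{-1}\mu^{-i}$. The sum in \eqref{eqblock} has at most $\lceil a/\tau\rceil$ terms, each at most $a$. This proves \eqref{eqblock}.
\end{proof}

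\subsection{Proof of Theorem \ref{3.1}}\label{3.3}
Assume $x\neq0$ and, using the $W$-action, $f\in\cC$. We bound the supremum over $N(x)$ from below. The polyhedral cone $\cC$ has finitely many generators $f_1,\ldots,f_p$. If $f=\sum t_if_i$ with all $t_i\geq0$, then $t_i\ip{x,f_i}\geq\ip{x,f}/p$ for some $i$, while $\ip{f,\bt}\geq t_i\ip{f_i,\bt}$ on $\Phi_+$. So it is enough to find a constant, independent of $x$, for each fixed $f\in\cC$. By \ref{1.5}(c), we may scale $f$ as in Lemma \ref{3.2}. Let $M$ be the supremum of $\ip{x,\bt}\ip{f,\bt}$ over $N(x)$, which is finite by \ref{1.5}(a).

Antichains in $N(x)$ have size at most a constant $d$ independent of $x$ (compare \cite{NR}). Indeed, two roots of $N(x)$ have product greater than $-1$, since otherwise their sum would be an element of $\cY$ having positive product with $x$. So products of distinct roots of an antichain lie in the finite set $\ip{\Phi,\Phi}\cap(-1,1)$. If $n$ roots have all their mutual products equal to one number different from $1$, their Gram matrix has rank at least $n-1$, so $n\leq\dim V+1$. Ramsey's theorem now provides $d$. By Dilworth's theorem, each finite subset of $N(x)$ is a union of at most $d$ chains. Hence Lemma \ref{3.2} gives
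\begin{equation}\label{eqsum}
\sum_{\bt\in N(x)\sm f^\perp}\ip{x,\bt}\leq cdM.
\end{equation}

Let $W_I$ be the stabilizer of $f$, and let $w_n$ be as in \ref{2.2}(b) for $x$. Factor $w_n=uv$ with $u\in W_I$ and $v$ of minimal length in $W_Iw_n$. Concatenating reduced expressions of $u$ and $v$ gives a reduced expression $w_n=s_{\al_1'}\cdots s_{\al_n'}$. The roots $\bt_m'=s_{\al'_1}\cdots s_{\al'_{m-1}}\al_m'$ are a rearrangement of $\bt_1,\ldots,\bt_n\in N(x)$, and
\[ \ip{f,\,x-w_n^{-1}x}=\sum_{m=1}^n2\ip{x,\bt_m'}\ip{f,\al_m'}. \]
The letters of $u$ contribute nothing to this sum. For the letters of $v$, minimality of $v$ gives $\bt_m'\notin\Phi_I=\Phi\cap f^\perp$. Letting $n\to\infty$ and using \eqref{eqsum} yields $\ip{f,x}\leq2cdM\max_{\al\in\Pi}\ip{f,\al}$, as required. \qed

\subsection{}\label{3.4}
Uniformity in $f$ produces infinitely many good approximations.

\begin{cor}
If $x\neq0$ is collapsible, then $\ip{x,\bt}|\bt|\geq\kappa|x|/2$ for infinitely many $\bt\in N(x)$.
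\end{cor}

\begin{proof}
For $n\geq1$, the vector $f=\rho-nx$ lies in $\cX$ by \ref{1.5}(a) and \ref{1.2}(b),(c). Since $x$ is isotropic, $\ip{x,f}=|x|$. So some $\bt\in\Phi_+$ satisfies
\[ \ip{x,\bt}\bigl(|\bt|-n\ip{x,\bt}\bigr)\geq\kappa|x|/2. \]
Then $\bt\in N(x)$ and $\ip{x,\bt}|\bt|\geq\kappa|x|/2$. Moreover $|\bt|^2>n\ip{x,\bt}|\bt|\geq n\kappa|x|/2$, so infinitely many roots arise as $n$ varies.
\end{proof}

\subsection{}\label{3.5}
The reflections in these roots split off extreme rays.

\begin{prop}
Let $e\in\cE$ and $H=(-\Xb)\cap e^\perp$, so that $e\in\cY\cap e^\perp\seq H$. Then $e$ is a limit of $\wh\g_n$ for distinct $\g_n\in N(e)$, and there is a linear form $\phi_e$ on $\R H$ with the following properties.
\begin{num}
\item $\phi_e(e)=1$, $\phi_e\geq0$ on $H$, and $\phi_e=0$ on $(-\cX)\cap e^\perp$.
\item The map $v\mapsto v-\phi_e(v)e$ sends each of $H$ and $\cY\cap e^\perp$ into itself.
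\item $\phi_e(e')=0$ for all $e'\in\cE\cap e^\perp$ with $e'\neq e$.
\end{num}
\end{prop}

\begin{proof}
By \ref{3.4} and \ref{1.5}(a), there are distinct $\g_n\in N(e)$ such that $2\ip{e,\g_n}|\g_n|\to t\in(0,1]$ and $\wh\g_n\to u\in\cY$. Then $e-tu=\lim s_{\g_n}e\in\cY$. Since $e$ spans an extreme ray and $|u|=1$, we get $u=e$.

Let $v\in H$. By \ref{1.5}(a), $\ip{v,\g_n}\geq0$. The vector $z=s_{\g_1}e\in\cY$ has $\ip{z,e}=-2\ip{e,\g_1}^2<0$, and \ref{1.5}(a) also gives
\[ -\ip{z,\wh\g_n}\cdot2\ip{v,\g_n}|\g_n|\leq-\ip{z,v}. \]
As $\ip{z,\wh\g_n}\to\ip{z,e}$, the sequence $\ip{v,\g_n}|\g_n|$ is bounded. After passing to a subsequence, the linear forms $2t^{-1}|\g_n|\ip{-,\g_n}$ therefore converge on $\R H$ to a form $\phi_e$. Part (a) is clear, on recalling that $N(v)$ is finite for $v\in-\cX$.

On $\R H$, the reflections $s_{\g_n}$ converge to $T\colon v\mapsto v-t\phi_e(v)e$. The cones $\Xb$ and $\cY$ are closed and $W$-stable, and $e$ is isotropic. So $T$ sends $H$ and $\cY\cap e^\perp$ into themselves. Now (b) follows from
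\[ T^mv=v-\bigl(1-(1-t)^m\bigr)\phi_e(v)e\longrightarrow v-\phi_e(v)e\qquad(m\to\infty). \]
In (c), $e'$ is the sum of the elements $e'-\phi_e(e')e$ and $\phi_e(e')e$ of $\cY$. Extremality of $e'$ gives $\phi_e(e')=0$.
\end{proof}

\section{Facial structure of the closed cones}\label{s4}

\subsection{}\label{4.1}
The following is the main result of the paper.

\begin{thm}
\begin{num}
\item Every orthogonal subset of $\cE$ is linearly independent.
\item The faces of $\cY$ are exactly the cones
\[ F(U,A):=\cY_U+\Rp A, \]
where $U\in\cW$ and $A$ is an orthogonal subset of $\cE\cap\cY_U^\perp$.
\item The faces of $\Xb$ are exactly the cones
\[ G(U,A):=(\Xb\cap\cY_U^\perp)+\Rp(-A), \]
where $U\in\cW$ and $A$ is an orthogonal subset of $\cE\cap\cY_U$.
\item The sums in \textup{(b)} and \textup{(c)} are direct, and in each case the face determines the pair $(U,A)$. One has $F(U,A)\cap\cZ=\cZ_U$ and $G(U,A)\cap\cX=\cX(U)$.
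\item $F(U,A)\seq F(U',A')$ if and only if $U\seq U'$ and $A\seq A'\cup\cY_{U'}$. Similarly, $G(U,A)\seq G(U',A')$ if and only if $U\supseteq U'$ and $A\seq A'\cup\cY_{U'}^\perp$.
\end{num}
\end{thm}

The proof is completed in \ref{4.4}, after two lemmas.

\subsection{}\label{4.2}
Let $\cD$ be either $\cY$ or $-\Xb$. Put $\cD_0=\cD\cap-\cX$, which is $\cZ$ or $-\cX$ respectively.

\begin{lem}
Let $A\seq\cE$ be orthogonal, let $v\in\cD_0\cap A^\perp$, and let $B$ be the face of $\cD$ with $v\in\ri B$.
\begin{num}
\item $A$ is linearly independent, $B\perp A$, and the sum $F:=B+\Rp A$ is direct.
\item $F$ is a face of $\cD$, and $v+\sum_{e\in A}t_ee\in\ri F$ whenever all $t_e>0$.
\item $F\cap\cD_0=B\cap\cD_0$, and $F\cap\cE$ is the disjoint union of $B\cap\cE$ and $A$.
\end{num}
\end{lem}

\begin{proof}
By \ref{3.5}(a),(c), the matrix $(\phi_e(e'))_{e,e'\in A}$ is the identity. So $A$ is linearly independent, and in particular finite. Since $\ip{-,e}\leq0$ on $\cD$ for $e\in A$, the cone $\cD\cap A^\perp$ is a face of $\cD$. Each of the maps in \ref{3.5}(b), for $e\in A$, sends this face into itself. Applying them in succession gives
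\[ \cD\cap A^\perp=\cD'\oplus\Rp A,\qquad \cD':=\{x\in\cD\cap A^\perp\mid\phi_e(x)=0\text{ for all }e\in A\}. \]
By \ref{3.5}(a), $v$ lies in the face $\cD'$, so $B$ is a face of $\cD'$. This proves (a) and (b), and shows that $B$ is the set of common zeros of the $\phi_e$ in $F$. Part (c) now follows from \ref{3.5}(a),(c).
\end{proof}

\subsection{}\label{4.3}
The second lemma provides an analogue of Corollary \ref{2.3} for the closed Tits cone.

\begin{lem}
\begin{num}
\item $\Xb=\cX+\cY^\perp-\cY$.
\item Each $f\in\Xb$ has the form $f_0+l-\sum_{e\in A}t_ee$, where $A\seq\cE$ is orthogonal, all $t_e>0$, $f_0\in\cX\cap A^\perp$ and $l\in\cY^\perp$.
\item For $U\in\cW$, the face $\Xb\cap\cY_U^\perp$ of $\Xb$ contains $\ri\cX(U)$ in its relative interior.
\end{num}
\end{lem}

\begin{proof}
In (a), the right side lies in the left by \ref{1.2}(a). For the converse, suppose first that all components of $W$ are indefinite. We show that $\Xb\seq\cX-\cY$. Choose a strictly positive combination $k$ of $\Pi$ with $\ip{k,\al}<0$ for all $\al\in\Pi$. Write $\cC=\Pi^\perp+\sum_{i=1}^p\Rp f_i$ with $f_i\in\cC\sm\Pi^\perp$, so that $\ip{k,f_i}>0$. Any $f\in\Xb$ is a limit of vectors
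\[ l_n+\sum_it_{in}\,g_nf_i\qquad(l_n\in\Pi^\perp,\ t_{in}\geq0,\ g_n\in W). \]
Put $v_{in}=f_i-g_nf_i\in\Rp\Pi$. Pairing with $k$ shows that $\sum_it_{in}(\ip{k,f_i}-\ip{k,v_{in}})$ is bounded, so $t_{in}$ and $t_{in}v_{in}$ are bounded. Pass to a subsequence along which they converge; then $l_n$ converges in $\Pi^\perp\seq\cX$. By \ref{1.2}(c), we may also assume for each $i$ that $v_{in}$ is constant or that $|v_{in}|\to\infty$. In the first case, $\lim t_{in}g_nf_i\in\cX$. In the second, $t_{in}\to0$, so $z_i:=-\lim t_{in}g_nf_i$ satisfies
\[ wz_i=\lim t_{in}(f_i-wg_nf_i)\in\Rp\Pi\qquad\text{for all }w\in W. \]
Thus $z_i\in\cY$, and $f\in\cX-\cY$.

In general, let $W'$ be the product of the indefinite components. By the case just treated, $f\in\Xb$ can be written as $f'-z$ with $f'\in\cX_{W'}$ and $z\in\cY_{W'}$. Delete one root from each affine component of $\Pi$, and let $\Pi_0$ consist of the remaining roots of these components. The space $\R\Pi_0$ is positive definite and is orthogonal to $\cY$ and to $\Pi_{W'}$. Let $l$ be the orthogonal projection of $f'$ to it. If $\delta$ spans the imaginary cone of an affine component, then $\ip{f'-l,\delta}=\ip{f,\delta}\geq0$, and equality implies that $f'-l$ is orthogonal to that component. By \ref{1.3} and \ref{1.2}(e), $f'-l\in\cX$. This proves (a).

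By (a), Corollary \ref{2.3} and the inclusion $-\cZ\seq\cX$, there is an expression as in (b), except that possibly $\ip{f_0,e}>0$ for some $e\in A$. We claim that then $f_0-t_ee\in\cX$, from which (b) follows by induction on $\#A$. Consider the positive roots $\bt$ with $\ip{f_0,\bt}<t_e\ip{e,\bt}$. Finitely many have $\ip{f_0,\bt}<0$. Finitely many have $\ip{f_0,\bt}=0$, by \ref{1.2}(f) and \ref{2.4}(a). Finitely many have $\ip{f_0,\bt}>0$, by \ref{1.5}(a),(c). The claim follows from \ref{1.2}(b).

For (c), let $f\in\Xb\cap\cY_U^\perp$, and write $f=f_0+l-z$ as in (a). Both $f_0$ and $-z$ are non-negative on $\cY_U$, so both vanish there. By \ref{1.4} and \ref{1.5}(e), both lie in $\Pi_U^\perp$. Hence
\[ \cX(U)+\cY^\perp\seq\Xb\cap\cY_U^\perp\seq\Pi_U^\perp+\cY^\perp. \]
Since $\ri\cX(U)$ is open in $\Pi_U^\perp$ by \ref{1.4}, this proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{4.1}}\label{4.4}
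Part (a) is contained in Lemma \ref{4.2}, with $v=0$.

Take $\cD=\cY$. By \ref{1.4}, each $k\in\cZ$ lies in $\ri\cZ_U$ for some $U\in\cW$. The face of $\cY$ with $k$ in its relative interior is then $\cY_U$, by \ref{1.2}(f). So Lemma \ref{4.2} shows that every $F(U,A)$ is a face. Together with Corollary \ref{2.3}, it shows that every point of $\cY$ is in the relative interior of one of them. This proves (b).

Take $\cD=-\Xb$. Each $f_0\in\cX$ lies in $\ri\cX(U)$ for some $U\in\cW$. By \ref{1.4}, $f_0\perp A$ if and only if $A\seq\cY_U$. So Lemmas \ref{4.2} and \ref{4.3}(c) show that every $G(U,A)$ is a face. These faces are stable under translation by $\cY^\perp$, so their relative interiors cover $\Xb$ by \ref{4.3}(b). This proves (c).

Directness and the formulae in (d) follow from \ref{4.2}(a),(c), \ref{1.2}(f) and \ref{1.4}. By Theorem \ref{1.4}, the formulae show that the face determines $U$. It then determines $A$ by the second assertion of \ref{4.2}(c). The same two facts show that the conditions in (e) are necessary, and they are clearly sufficient. \qed

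\subsection{}\label{4.5}
The decomposition of points is canonical and is compatible with all finitely generated reflection subgroups.

\begin{cor}
The decomposition $z=k+y$ of Corollary \ref{2.3}\textup{(a)} is unique. If $z\in\cY_{W'}$ for a finitely generated reflection subgroup $W'$, then $k\in\cZ_{W'}$, $y\in\cY_{W'}$ and $0\in\overline{W'y}$.
\end{cor}

\begin{proof}
As in \ref{4.4}, a decomposition determines a pair $(U,A)$ with $z\in\ri F(U,A)$, $k\in\cY_U$ and $y\in\Rp A$. So it is unique by \ref{4.1}(d). By \ref{1.2}(e), the decomposition of $z$ for $W'$ is also one for $W$.
\end{proof}

\section{Extreme rays and infinite reduced words}\label{s5}

\subsection{}\label{5.1}
Inclusion of inversion sets of infinite reduced words defines the limit weak order (see \cite{LT}). Call such a set \emph{minimal} if it properly contains no other. Call it \emph{non-affine} if it meets $\Phi_U$ in a finite set for each irreducible parabolic subgroup $U$ of affine type. Let $\cM$ be the set of minimal non-affine inversion sets. For $e\in\cE$, put $[e]=\{e'\in\cE\mid N(e')=N(e)\}$. Recall that $P(e)$ is the smallest parabolic subgroup whose root system contains almost all of $N(e)$.

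\begin{thm}
Let $e,e'\in\cE$ and $U\in\cW$.
\begin{num}
\item The map $N$ is a surjection from $\cE$ onto $\cM$.
\item $e\perp e'$ if and only if $N(e)=N(e')$ or $\Phi_{P(e)}\perp\Phi_{P(e')}$.
\item $e\in\cY_U$ if and only if $P(e)\seq U$, and $e\perp\cY_U$ if and only if $\Phi_{P(e)}\perp\Phi_U$.
\item The fiber $[e]$ is a basis of a totally isotropic subspace, and $\cY_{P(e)}\cap e^\perp=\Rp[e]$.
\end{num}
\end{thm}

The proof is given in \ref{5.2}--\ref{5.3}.

\subsection{}\label{5.2}
We begin with the harder half of (b).

\begin{lem}
Let $e,e'\in\cE$ be orthogonal, and suppose that $\Phi_{P(e)}$ is not orthogonal to $\Phi_{P(e')}$. Then $N(e)=N(e')$.
\end{lem}

\begin{proof}
First we show that $P(e')\seq P(e)$. Conjugate so that $P(e)=W_I$, and suppose that $e'\notin\cY_I$. By \ref{2.4}(a), $e'\in-\cX_I$. Applying an element of $W_I$ to both vectors and rescaling, we may assume that $\ip{e',\al}\leq0$ for all $\al\in\Pi_I$. Expand $e$ as in \ref{2.2}(b). All the $\al_n$ lie in $\Pi_I$, because $N(e)\seq\Phi_I$, and each element of $\Pi_I$ occurs, by minimality of $P(e)$. So $\ip{e,e'}=0$ implies $e'\perp\Pi_I$. Take $k$ as in \ref{1.3} for the indefinite system $\Pi_I$. Then $k\in\cK$, and the simple roots orthogonal to $k$ are those orthogonal to $\Pi_I$. Hence all of $\Phi\cap k^\perp$ is orthogonal to $\Pi_I$. As $k\perp e'$, \ref{2.4}(c) gives $\Phi_{P(e')}\perp\Phi_I$, a contradiction. So $P(e')\seq P(e)$, and by symmetry $P(e')=P(e)=:P$.

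By \ref{1.5}(b) and symmetry, it remains to exclude a root $\bt$ with $\ip{e,\bt}=0\neq\ip{e',\bt}$. For such a root, $s_\bt$ fixes $e$ and so normalizes $P$. Therefore $z=e'+s_\bt e'$ lies in $\cY_P\cap e^\perp$, and $\ip{z,z}=-4\ip{e',\bt}^2\neq0$. Write $z=k'+y$ by Corollary \ref{2.3}(a) for the group $P$. Then $k'\in\cZ_P$ is non-isotropic and orthogonal to $e$. But $k'\perp\Phi_P$ by \ref{2.4}(c), so $\ip{k',k'}=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{5.1}}\label{5.3}
Suppose that $N(e)=N(e')$, and take the word of \ref{2.2}(b) for $e$. Then $w_n^{-1}e\to0$, while $w_n^{-1}e'=e'-\sum_{m\leq n}2\ip{e',\bt_m}\al_m\in\cY$ has height at most $1$. So $e\perp e'$. This also holds if $\Phi_{P(e)}\perp\Phi_{P(e')}$, and Lemma \ref{5.2} completes the proof of (b).

The first assertion of (c) is in \ref{2.4}. If $e\perp\cY_U$, then $\cY_{P(e)}\perp\cY_U$ by \ref{2.4}(c). Hence $\cY_{P(e)}\perp\Phi_U$ by \ref{1.5}(e), and $\Phi_{P(e)}\perp\Phi_U$ by \ref{1.3}. The converse is trivial.

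For (d), put $P=P(e)$. By (b) and \ref{4.1}(a), $[e]$ is a linearly independent orthogonal subset of $\cY_P\cap e^\perp$. Let $z\in\cY_P\cap e^\perp$, and write $z=k+y$ by \ref{2.3}(a) for $P$. Then $k\perp\Pi_P$ by \ref{2.4}(c), so $k=0$ by \ref{1.3}. Thus $z$ is a positive combination of pairwise orthogonal elements $e'\in\cE\cap e^\perp$. Each has $N(e')\seq N(z)$, hence $P(e')\seq P$, by \ref{1.5}(b),(d). So $e'\in[e]$ by (b). This proves (d).

For (a), consider the inversion set $\Psi$ of an infinite reduced word. Choose distinct $\g_n\in\Psi$ with $\wh\g_n\to u\in\cY$. We claim that
\begin{equation}\label{eqPsi}
N(u)\seq\Psi\seq N(u)\cup u^\perp.
\end{equation}
The first inclusion follows from \ref{1.6}(c), since $\Psi$ is closed downwards in dominance order. For the second, let $\bt\in\Psi$. Some element of $W$ makes both $\bt$ and $\g_n$ negative, so $\bt+\g_n\notin\cY$. By \ref{1.6}(a), $\ip{\bt,\g_n}>-1$, and in the limit $\ip{\bt,u}\geq0$.

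For $e\in\cE$, the set $N(e)$ is an inversion set by \ref{2.2}(b). It is non-affine by \ref{2.4}(a), since $e\notin\cZ$. Suppose that $\Psi\seq N(e)$. Then $u\in\cY_{P(e)}$ and $\ip{u,e}\geq0$, so $u\in\Rp[e]$ by (d). Hence $N(e)=N(u)\seq\Psi$. This shows that $N(e)\in\cM$.

Conversely, let $\Psi\in\cM$. Suppose that $u\in\cZ$. By \eqref{eqPsi}, almost all $\g_n$ lie in the parabolic subsystem $\Phi\cap u^\perp$, and infinitely many lie in one irreducible component $\Phi_{U'}$ of it. Then $u$ is a non-zero vector of $\Rp\Pi_{U'}$ orthogonal to $\Pi_{U'}$. So $U'$ is affine, contrary to $\Psi\in\cM$. Thus $u\notin\cZ$. By \ref{2.3} and \ref{1.5}(b), some $e\in\cE$ has $N(e)\seq N(u)\seq\Psi$, and minimality gives $N(e)=\Psi$. \qed

\subsection{}\label{5.4}
A face of $\cY$ is \emph{exposed} if it equals $\cY\cap f^\perp$ for some $f\in\Xb$.

\begin{thm}
Let $F(U,A)$ be a face of $\cY$.
\begin{num}
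\item If $F(U,A)$ is exposed, then $A$ is a union of fibers $[e]$.
\item Assume that $\Pi$ is linearly independent. Then $U$ and the distinct groups $P(e)$, $e\in A$, generate their direct product, which is a parabolic subgroup. Moreover, the converse of \textup{(a)} holds.
\end{num}
\end{thm}

\begin{proof}
By \ref{4.3}(b) and \ref{1.4}, an exposed face has the form $\cY_{U'}\cap B^\perp$ with $U'\in\cW$ and $B\seq\cE$. By \ref{5.1}(b),(c), whether $e\in\cE$ lies in this face depends only on $N(e)$. The same is true of $\cY_U$, so (a) follows from \ref{4.2}(c).

For (b), let $P_1,\ldots,P_r$ be the distinct groups $P(e)$. By \ref{5.1}(b),(c), the special parabolic subgroups $U,P_1,\ldots,P_r$ have pairwise orthogonal root systems, and the elements of $A$ with $P(e)=P_i$ lie in one fiber. A product $U_1U_2$ of two special parabolic subgroups with orthogonal root systems is again special parabolic. To see this, conjugate so that $U_1=W_I$, and put $\Pi_J=\Pi\cap\Pi_I^\perp$. The normalizer of $W_I$ is $W_I\times W_J$ \cite[10.4(d)]{D}. So $U_2\seq W_J$, and conjugation in $W_J$ makes $U_2$ standard.

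By induction, $U\times P_1\times\cdots\times P_r$ is parabolic. It is therefore the stabilizer of some $f_0\in\cX$. Put $f=f_0-\sum_{e\in A}e\in\Xb$. Then
\[ \cY\cap f^\perp=\Bigl(\cY_U+\sum_i\cY_{P_i}\Bigr)\cap A^\perp=\cY_U+\sum_i(\cY_{P_i}\cap A^\perp). \]
If $A$ is a union of fibers, this is $F(U,A)$ by \ref{5.1}(d).
\end{proof}

\subsection{}\label{5.5}
Following \cite[9.6]{D}, call $z\in\cY$ \emph{generic} if it lies in $\cY_U$ for no proper facial subgroup $U$.

\begin{cor}
Assume that $\Pi$ is linearly independent, irreducible and of indefinite type. Let $z\in\cY\sm\ri\cZ$ be generic. Then $z$ is collapsible, and $\cY\cap z^\perp=\Rp[e]$ for some $e\in\cE$ with $P(e)=W$. This simplicial cone is the only maximal totally isotropic face of $\cY$ containing $z$. Two distinct faces of this kind meet only in $0$.
\end{cor}

\begin{proof}
Let $z\in\ri F(U,A)$. As $z$ is generic, the direct product in \ref{5.4}(b) is $W$. Since $W$ is irreducible and $U\neq W$, the group $U$ is trivial and $\emptyset\neq A\seq[e]$ for some $e$ with $P(e)=W$. The component of $z$ in $\cZ$ lies in $\cY_U=0$ (see \ref{4.5}), so $z$ is collapsible. By \ref{5.1}(d), $\cY\cap z^\perp=\Rp[e]$, and this contains each totally isotropic face through $z$. Finally, each non-zero $x\in\Rp[e]$ has $N(x)=N(e)$.
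\end{proof}

Points of $\ri\cZ$ are non-isotropic in this situation \cite[7.9(b)]{D}. So the corollary answers Questions 9.6(a), 9.6(e) and 9.7 of \cite{D} affirmatively for linearly independent $\Pi$.

\section{Examples}\label{s6}
In \ref{6.1} and \ref{6.2}, $\Pi$ is linearly independent, $V$ is any finite dimensional non-singular extension of $\R\Pi$, and $\rho$ is chosen so that all simple roots have height $1$. Products of distinct simple roots are zero unless specified.

\subsection{}\label{6.1}
Fix $m\geq1$. Let $\Pi=\{\al_i,\al_i',\g_i\mid1\leq i\leq m\}$, with
\[ \ip{\al_i,\al_i'}=-1,\qquad\ip{\al_i',\g_i}=-\tfrac12,\qquad\ip{\g_i,\g_{i+1}}=-\tfrac12\quad(i<m). \]
This is the standard root system of an irreducible crystallographic Coxeter group of indefinite type. The roots $\al_i,\g_i$ span a positive definite space of dimension $2m$. So totally isotropic subspaces of $\R\Pi$ have dimension at most $m$.

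\begin{thm}
For this root system, there is $e\in\cE$ such that $P(e)=W$ and $[e]$ has exactly $m$ elements. For $m\geq2$, it has the following properties.
\begin{num}
\item The extreme ray $\Rp e$ of $\cY$ is not exposed.
\item $N(e)$ is the inversion set of an infinite reduced word in which each simple root occurs infinitely often, and whose normalized roots $\wh\bt_n$ accumulate at each of the $m$ points of $[e]$.
\item $N(e)$ contains an infinite dominance chain whose normalized roots accumulate at each of these points.
\end{num}
\end{thm}

\begin{proof}
The group $W$ acts by homeomorphisms $z\mapsto\wh{wz}$ on the compact set $B=\{z\in\cY\mid|z|=1\}$, and diagonally on $B^m$. Put $\delta_i=\al_i+\al_i'\in\cK$, and let $O$ be the orbit of $o=(\wh\delta_1,\ldots,\wh\delta_m)$. The entries of any point of $\overline O$ span a totally isotropic subspace.

For an open set $\Omega\seq B^m$, let $L(\Omega)$ be the linear span of the first entries of the points of $O\cap\Omega$. For $p\in O$, the spaces $L(\Omega)$ with $p\in\Omega$ form a downward directed family, so there is a smallest one, $L(p)$. Clearly $L(wp)=wL(p)$. Choose an open $\Omega\ni o$ with $L(\Omega)=L(o)$. If $wo\in\Omega$, then $wL(o)=L(wo)\seq L(o)$, so $w$ stabilizes $L(o)$.

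The reflections in $\al_i$ and $\al_i'$ fix $o$, so they stabilize $L(o)$. The element $g_n=(s_{\al_i}s_{\al_i'})^ns_{\g_i}$ fixes $\delta_j$ for $j\neq i$, and induction on $n$ gives
\[ g_n\delta_i=\g_i+n\al_i+(n^2+1)\delta_i. \]
So $g_no\to o$, and $g_n$ stabilizes $L(o)$ for large $n$. Hence so does $s_{\g_i}$. Thus $L(o)$ is $W$-stable and contains $\delta_1$. By \ref{1.3}, $L(p)=\R\Pi$ for all $p\in O$.

It follows that, for each of the countably many proper parabolic subgroups $U$, the closed set $\{q\in\overline O\mid q_1\in\R\Pi_U\}$ has empty interior in $\overline O$. By Baire's theorem, there is a point $q=(q_1,\ldots,q_m)\in\overline O$ outside all these sets, so close to $o$ that its entries are linearly independent. The vector $q_1$ is generic and isotropic. By Corollary \ref{5.5}, $\cY\cap q_1^\perp=\Rp[e]$ for some $e$ with $P(e)=W$. This cone contains $q_1,\ldots,q_m$ and is totally isotropic. So it has dimension $m$, and $[e]$ has $m$ elements.

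Part (a) follows from \ref{5.4}(a). In (b), take the word of \ref{2.2}(b). If some simple root occurred only finitely often, almost all of $N(e)$ would lie in a proper parabolic subsystem, contrary to $P(e)=W$. By \ref{3.5}, each $e'\in[e]$ is a limit of normalized roots from $N(e')=N(e)$. This proves (b). By \ref{1.6}(c), each root of $N(e)$ is strictly dominated by roots of $N(e)$ whose normalizations are arbitrarily close to any prescribed $e'\in[e]$. Running cyclically through $[e]$ produces the chain in (c).
\end{proof}

\subsection{}\label{6.2}
Hohlweg and Ripoll asked whether, for irreducible $W$, each isotropic vector of height one in $\cY$ is a limit root \cite[7.9, 9.6(b)]{D}. The next example shows that it need not be. It belongs to the family in \cite[Example 9.18]{D}, so the contrary assertion made there without proof needs a restriction on the parameters.

\begin{exmp}
Let $\Pi=\Pi_I\cup\{\g\}$ with $\Pi_I=\{\al_1,\al_1',\al_2,\al_2'\}$, where $\ip{\al_i,\al_i'}=-17/8$ and $\ip{\g,\al}=-3$ for all $\al\in\Pi_I$. The vectors $u_i=4\al_i+\al_i'$ and $u_i'=\al_i+4\al_i'$ are isotropic, and
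\[ s_{\al_i}u_i=\tfrac14u_i',\qquad s_{\al_i'}u_i=4u_i'. \]
So $W_I$ permutes the set $\{4^nu_i,4^nu_i'\mid n\in\Int\}$ for each $i$. In particular these vectors lie in $\cY_I\seq\cY$, and $x=2u_1+u_2$ is an isotropic element of $\cY$. We show that $\wh x$ is not a limit root.

Let $\bt\in\Phi_+\sm\Phi_I$, and let $\bt_0$ have least height in $W_I\bt\seq\Phi_+$. Write $\bt_0=c\g+v$ with $v\in\Rp\Pi_I$. Since $\ip{\bt_0,\al}\leq0$ for $\al\in\Pi_I$ and $\ip{\bt_0,\bt_0}=1$, one has $\ip{\bt_0,\g}>0$. That is, $c>3|v|$. Let $u$ be one of $u_1,u_1',u_2,u_2'$. Then $\ip{\g,u}=-15$, and $\ip{\al,u}\in\{0,\tfrac{15}8,-\tfrac{15}2\}$ for $\al\in\Pi_I$. Hence $-\ip{\bt_0,u}\in[\tfrac{25}2c,\tfrac{35}2c]$, and so
\[ \frac{\ip{\bt,u_1'}}{\ip{\bt,u_2'}}\in\bigcup_{n\in\Int}4^n\bigl[\tfrac57,\tfrac75\bigr]. \]
This set misses the interval $(\tfrac75,\tfrac{20}7)$. The corresponding ratio for $x$ is $2$, with non-zero denominator. So $\wh x$ is not a limit of normalized roots outside $\Phi_I$. The roots of $\Phi_I$ lie in two planes, neither of which contains $x$.
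\end{exmp}

\subsection{}\label{6.3}
Finally, linear independence cannot be dropped from Corollary \ref{5.5}. The following system has a generic point which is neither isotropic nor in $\cZ$, so \cite[Question 9.6(a)]{D} has a negative answer in general.

\begin{exmp}
For $i=1,2$, let $V_i$ have a basis $\Pi_i=\{\al_i,\al_i',\al_i''\}$ of simple roots with mutual products $-2$, and let $W_i$ be the corresponding group. The vector $\omega_i=(\al_i-2\al_i'-2\al_i'')/9$ has products $1,0,0$ with these roots, and $\ip{\omega_i,\omega_i}=1/9$. In the orthogonal sum $V=V_1\oplus V_2$, put
\[ \g=-\tfrac{3}{\sqrt2}(\omega_1+\omega_2),\qquad\Pi=\Pi_1\cup\Pi_2\cup\{\g\}. \]
The set $\Pi$ is positively independent because $\omega_1\notin\Rp\Pi_1$. It satisfies the conditions of \ref{1.1} and is irreducible of indefinite type.

The limit roots of $W_1$ form a Cantor set of isotropic vectors, disjoint from $\cZ_{W_1}$ \cite[9.9, 9.17]{D}. Each plane of the Lorentzian space $V_1$ contains at most two of them. So one of them, $x$, lies in the span of no proper parabolic subsystem of $\Phi_{W_1}$. Let $k\in\ri\cZ_{W_2}$ and $z=x+k\in\cY$. Then $\ip{z,z}=\ip{k,k}<0$. Also $z\notin\cZ$, since $N(z)$ contains the infinite set $N(x)\cap\Phi_{W_1}$.

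Suppose that $f\in\cX$ is orthogonal to $z$. Then $f$ lies in $\cX_{W_1}\cap\cX_{W_2}$ and is orthogonal to both $x$ and $k$. By \ref{1.2}(f) for $W_1$ and $W_2$, both groups fix $f$. Hence $f=0$, which shows that $z$ is generic.
\end{exmp}

\end{document}
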